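\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\N{{\cal N}}
\def\ve{\varepsilon}
\def\dist{{\rm dist}}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\step#1{\medskip\noindent{\bf #1.} }
\def\pf{\noindent{\bf Proof.} }
\def\endproof{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf Vanishing Noise Limits for Discontinuous and Sobolev ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which solutions of an ODE in $\R^d$ can be obtained by adding a state-dependent It\^o noise and letting it vanish, the drift $f$ being left unchanged. For every bounded measurable $f(x)$, the limits are exactly the curves that satisfy a family of inequalities with semiconvex test functions. This class can be smaller than Filippov's, and it contains all solutions if $f$ is continuous. For $f\in L^q_tW^{1,p}_x$ with bounded divergence, we then find the sharp condition for all uniformly elliptic noises to select the DiPerna--Lions flow. Apart from one endpoint, it is $d/p+1/\min\{p,q\}\le2$. Beyond this threshold a single uniformly elliptic noise can drive every initial point into a null set, even though $f$ is H\"older continuous and divergence free.
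\end{abstract}

\section{Introduction}

Let $f$ be a vector field on $\R^d$ for which the equation
\bel{ode}\dot x~=~f(t,x),\qquad t\in[0,T],\eeq
has several solutions with the same initial point. A classical way to choose among them is to solve
\bel{sde}dX_t~=~f(t,X_t)\,dt+\sigma_t\,dW_t\eeq
and let the noise go to zero. Here $W$ is a Brownian motion of any dimension and $\sigma_t$ is a progressively measurable matrix, with covariance $a_t=\sigma_t\sigma_t^*$. A solution may be defined on any filtered probability space.

For scalar equations with regulated $f$, Bressan, Mazzola and Nguyen \cite{BMN1, BMN2} classified the Markov semigroups of solutions and proved that each of them is a limit of diffusions. Their approximation also modifies the drift. Here the drift is kept fixed and the dimension is arbitrary. We ask which solutions can be reached by some noise, and when a whole class of noises is forced to reach the same one.

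In the first part of the paper we assume:
\begin{itemize}
\item[{\bf (A1)}] {\it $d\geq1$, and $f=f(x)$ is a bounded Borel vector field on $\R^d$.}
\end{itemize}

\begin{definition}\label{d:adm}
A {\bf test pair} $(\phi,g)$ consists of a Lipschitz function $\phi$ and a bounded continuous function $g$ on $[0,T]\times\R^d$, such that $x\mapsto\phi(t,x)+C|x|^2$ is convex for some constant $C$ and all $t$, and
\bel{tp}\phi_t+f\cdot\nabla\phi~\geq~g\qquad\hbox{almost everywhere.}\eeq
A continuous curve $\gamma:[0,T]\to\R^d$ is {\bf admissible} if, for every test pair,
\bel{adm}\phi(t,\gamma(t))-\phi(s,\gamma(s))~\geq~\int_s^tg(r,\gamma(r))\,dr\qquad\hbox{for all }s\le t.\eeq
\end{definition}

This condition plays the role of an entropy condition. By Lemma~\ref{l:31}, admissible curves are Filippov solutions. If $f$ is continuous, they are precisely the classical solutions. For a regulated scalar $f$, they are the Filippov solutions that spend no time at points where $f(x-)<0<f(x+)$.

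Our first theorem identifies all vanishing noise limits.

\begin{theorem}\label{t:1} Let $f$ satisfy {\bf (A1)}.
\begin{itemize}
\item[(i)] Let $X^n$ solve (\ref{sde}) with invertible covariances $a^n_t\leq\ve_n^2I$, where $\ve_n\to0$, and let $X^n_0$ converge in law. Then the laws of $X^n$ are tight in $C([0,T];\R^d)$, and every limit is concentrated on admissible curves.
\item[(ii)] Let $\Pi$ be a probability measure on the set of admissible curves, with marginals $\mu_t$. There exist smooth, uniformly positive definite matrices $\sigma_n(t,x)$, with $\|\sigma_n\|_{L^\infty}\to0$, such that the solutions of
$$dX^n_t~=~f(X^n_t)\,dt+\sigma_n(t,X^n_t)\,dW_t,\qquad X^n_0\sim\mu_0,$$
satisfy ${\rm Law}(X^n_t)\rightharpoonup\mu_t$ for every $t$. If $\Pi=\delta_\gamma$, then $X^n\to\gamma$ uniformly, in probability.
\item[(iii)] Every probability measure on the set of admissible curves is the limit in law of a sequence as in (i).
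\end{itemize}
\end{theorem}

In particular, for continuous $f$, a noise of unspecified form excludes no solution at all. The transition kernels $P_t(x_0,\cdot)$ of any Markov semigroup of solutions are then limits of diffusions with the same drift $f$. We point out that, unlike the approximations in \cite{BMN2}, our $\sigma_n$ depend on time and on $x_0$.

The second part of the paper concerns noises whose ellipticity ratio stays bounded:
\bel{ue}dX_t~=~f(t,X_t)\,dt+\ve\,\sigma_t\,dW_t,\qquad X_0=x,\qquad\lambda I\leq\sigma_t\sigma_t^*\leq\Lambda I.\eeq
The constants $0<\lambda\le\Lambda$ are fixed, while $\sigma$ may depend on $\ve$ and $x$. We assume:
\begin{itemize}
\item[{\bf (A2)}] {\it $d\geq2$, $p,q\in[1,\infty]$, and $f$ is $\Z^d$-periodic in $x$, with $f\in L^q(0,T;W^{1,p}(\T^d))$ and ${\rm div}\,f\in L^1(0,T;L^\infty(\T^d))$.}
\end{itemize}
By \cite{DL} there is a unique regular Lagrangian flow $Y$. Namely, $t\mapsto Y_t(x)$ solves (\ref{ode}) for a.e.~$x$, and
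\bel{rlf}\int_{\T^d}w(Y_t(x))\,dx~\leq~C\int_{\T^d}w\,dx\qquad\hbox{for all }w\geq0,~t\in[0,T].\eeq
When $p<d$, the ODE can have other solutions from almost every point \cite{Ku}.

\begin{theorem}\label{t:2} Let $f$ satisfy {\bf (A2)}, with $(p,q)\neq(d,1)$ and
\bel{crit}\frac dp+\frac1{\min\{p,q\}}~\leq~2.\eeq
For every $\delta>0$ and all $\ve$ small enough, there is a set $G\subset[0,1]^d$ of measure $\geq1-\delta$ with the following property. If $x\in G$, every solution of (\ref{ue}) satisfies
\bel{exp}\P\Big\{\sup_{t\leq T}\big|X_t-Y_t(x)-\ve\zeta_t\big|>\delta\ve\Big\}~\leq~\delta,\eeq
where $d\zeta=\nabla f(t,Y_t(x))\,\zeta\,dt+\sigma_t\,dW_t$, $\zeta_0=0$. Thus all these noises select the regular Lagrangian flow.
\end{theorem}

The condition (\ref{crit}) cannot be weakened.

\begin{theorem}\label{t:3} Let $d\geq2$, $\alpha\in\,]0,1[$, and let $p,q\in[1,\infty]$ violate (\ref{crit}). There exist
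\begin{itemize}
\item a periodic, divergence-free field $f\in L^q(0,1;W^{1,p}(\T^d))\cap C^\alpha([0,1]\times\T^d)$,
\item a matrix $\sigma(t,x)$, independent of $\ve$, with $I\leq\sigma\sigma^*\leq\Lambda I$ for some $\Lambda$,
\item a closed periodic set $\N\subset\R^d$ of measure zero,
\end{itemize}
with $f,\sigma$ smooth for $t>0$, such that the following holds. For every $x\in\R^d$, any solutions of
\bel{ce}dX^\ve_t~=~f(t,X^\ve_t)\,dt+\ve\,\sigma(t,X^\ve_t)\,dW_t,\qquad X^\ve_0=x,\eeq
satisfy $\dist(X^\ve_1,\N)\to0$ in probability as $\ve\to0$.
\end{theorem}

Weak solutions of (\ref{ce}) exist, since the coefficients are bounded and the noise is uniformly elliptic \cite{Kr}. By (\ref{rlf}), $Y_1(x)\notin\N$ for a.e.~$x$. Hence, from almost every point, no subsequence of $X^\ve$ converges to the regular Lagrangian flow.

For $q\geq p$ the threshold is $p=(d+1)/2$. In three dimensions, the energy class $L^2_tH^1_x$ of the Navier--Stokes equations is thus exactly critical. The two theorems leave open only the pair $(p,q)=(d,1)$. We do not determine the threshold for a prescribed ratio $\Lambda/\lambda$, nor for autonomous fields.

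Section~\ref{s:2} recalls some facts on controlled diffusions. Theorems~\ref{t:1} and~\ref{t:2} are proved in Sections~\ref{s:3} and~\ref{s:4}. The proof of Theorem~\ref{t:3} occupies Sections~\ref{s:5} and~\ref{s:6}.

The common idea is to regard the noise as a control. In Theorem~\ref{t:1}, the noise may degenerate in all directions but one. This makes the limiting value function semiconvex, so that it can be used in Definition~\ref{d:adm}. Theorem~\ref{t:2} follows from Krylov's estimate, applied at scale $\ve$ in a frame that moves with the flow.

For Theorem~\ref{t:3} we observe that a martingale at distance $\ell$ from a point can be brought back to that point, unless it first escapes to distance $M\ell$. The escape has probability $1/M$, so the return can be repeated about $M$ times. Iterating over scales, a uniformly elliptic noise can put the particle in a small ball at a prescribed sparse set of times. A divergence-free field acting only there has small Sobolev norm, yet its average effect on the particle is that of a compressible drift.

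The study of zero-noise limits goes back to Bafico and Baldi \cite{BB}; see \cite{FMP} for scalar measurable drifts. In several dimensions the limits have been described under structural assumptions \cite{DM, LZ, PP}. For a general bounded drift and additive noise, they are known to be Filippov solutions \cite{BOQ}. Theorem~\ref{t:1} refines this necessary condition to one that is also sufficient, once the noise may vary. The fact that viscosity excludes repelling motion along a smooth interface was found in optimal control \cite{BBC, BBCI}.

For Sobolev fields, additive noise selects the regular Lagrangian flow for every $p\geq1$ \cite{DL, BCC}. Extensions of this theory to multiplicative noise, such as \cite{Fi}, require some regularity of $\sigma$. The known failures of selection by additive noise \cite{CCS, GGS} occur outside the DiPerna--Lions class, while the field in Theorem~\ref{t:3} belongs to it. For $p>d$ trajectories are a.e.~unique \cite{CC}, so the main content of Theorem~\ref{t:2} lies in the range $p\leq d$. The rescaling in its proof was used for deterministic flows in \cite{LL}. The trapping effect of radial anisotropy goes back to Pucci \cite{Pu}. The gathering of small balls into a Cantor set, in Section~\ref{s:6}, is adapted from Kumar \cite{Ku}.

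\section{Review of controlled diffusions}\label{s:2}

We write $B_r(y)$ for an open ball, $B_r=B_r(0)$, and $a:b={\rm tr}(ab)$. The following estimate is due to Krylov \cite[Section 4]{Kr}.

\begin{theorem}\label{t:K} Let $dZ=b_t\,dt+\sigma_t\,dW$ in $\R^d$, $d\geq2$, and let $\tau\leq T$ be a stopping time. Let $1\leq q\leq s\leq\infty$ and $d/s+1/q=1$. For every Borel function $w\geq0$,
$$\E\int_0^\tau(\det a_t)^{1/s}w(t,Z_t)\,dt\leq C_d\Big[\E\int_0^\tau{\rm tr}\,a_t\,dt+\Big(\E\int_0^\tau|b_t|\,dt\Big)^2\Big]^{\frac d{2s}}\|w\|_{L^q_tL^s_x}.$$
\end{theorem}

The case $s=q=d+1$ shows that, if $a_t$ is invertible, then $(t,Z_t)$ spends no time in any given null set. In particular, for $s=\infty$ one can then use the essential supremum. When $d=1$, we apply the theorem after adjoining an independent Brownian coordinate.

\begin{lemma}\label{l:21} Let $f$ satisfy {\bf (A1)} and let $f^\eta$ be its mollifications. Fix an initial law and constants $0<\lambda\leq\Lambda$. For each smooth $a(t,x)$ with $\lambda I\leq a\leq\Lambda I$, the equation $dX=f\,dt+a^{1/2}dW$ has a solution, unique in law. If $f$ is replaced by $f^\eta$, the change of this law in total variation tends to zero as $\eta\to0$, uniformly in $a$.
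\end{lemma}

\pf By Girsanov's theorem the equation is well posed, and the relative entropy of the two laws is at most $(2\lambda)^{-1}\E\int_0^T|f-f^\eta|^2(X_t)\,dt$. The probability that $X$ leaves a large ball is uniformly small. Inside the ball we use Theorem~\ref{t:K}. Pinsker's inequality concludes the proof. \endproof

Next, let $f,g$ be smooth on $[t_0,t_1]\times\R^d$ and let $\psi$ be smooth on $\R^d$, all of them bounded together with their derivatives. By the Evans--Krylov theory \cite[Theorem IV.4.2]{FS}, the Bellman equation
\bel{bell}u_t+f\cdot\nabla u+\frac12\min_{\lambda I\leq a\leq\Lambda I}a:D^2u+g~=~0,\qquad u(t_1,\cdot)=\psi,\eeq
has a solution with $u,u_t,\nabla u,D^2u$ bounded and continuous. To a solution of (\ref{sde}) on $[t_0,t_1]$ we assign the cost
$${\cal J}~=~\E\Big[\int_{t_0}^{t_1}g(t,X_t)\,dt+\psi(X_{t_1})\Big].$$

\begin{lemma}\label{l:22} (i) If $\lambda I\leq a_t\leq\Lambda I$, then ${\cal J}\geq\E\,u(t_0,X_{t_0})$.

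(ii) Let $\kappa\geq1$, $\delta>0$, $c\in[\lambda,\Lambda]$. There is a smooth $a(t,x)$, with $\lambda I\leq a\leq\kappa\Lambda I$ and $a=cI$ for $t$ near $t_0$ and $t_1$, such that the following holds. For each $\vartheta\in[1/\kappa,1]$, every solution with covariance $\vartheta\,a(t,X_t)$ satisfies ${\cal J}\leq\E\,u(t_0,X_{t_0})+\delta$.
\end{lemma}

\pf Part (i) follows from It\^o's formula. At a given point, let $a^*$ equal $\kappa\Lambda$ on the negative eigenspaces of $D^2u$, and $\lambda$ on the others. For all $\vartheta\in[1/\kappa,1]$, the quantity $\vartheta a^*:D^2u$ does not exceed the minimum in (\ref{bell}). By continuity, the same constant matrix satisfies this inequality up to a small error in a neighborhood of the point. We glue these matrices with a partition of unity, and interpolate with $cI$ on two short time intervals. Since $D^2u$ is bounded, It\^o's formula yields (ii). \endproof

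Finally, we recall Nash's bound \cite{Na, CL}. If $F$ is smooth, bounded and divergence free, the transition density of $dZ=F(t,Z)\,dt+dW$ satisfies
\bel{nash}p(s,z;t,z')~\leq~C_d\,(t-s)^{-d/2},\eeq
with a constant that does not depend on $F$.

\section{Approximating admissible solutions by diffusions}\label{s:3}

Let ${\cal K}(x)$ be the intersection, over $r>0$, of the closed convex hulls of the essential range of $f$ on $B_r(x)$. A Filippov solution is a Lipschitz curve with $\dot\gamma\in{\cal K}(\gamma)$ a.e. The next lemma justifies the examples given in the Introduction.

\begin{lemma}\label{l:31} Let $f$ satisfy {\bf (A1)}.
\begin{itemize}
\item[(i)] Every admissible curve is a Filippov solution.
\item[(ii)] A Filippov solution is admissible if ${\cal K}(\gamma(t))$ is a single point for a.e.~$t$.
\item[(iii)] If $d=1$ and $f$ is regulated, a Filippov solution is admissible if and only if it spends zero time at points where $f(x-)<0<f(x+)$.
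\end{itemize}
\end{lemma}

\pf {\bf 1.} Take $\phi=\xi\cdot x$. A constant $g$ shows that $\gamma$ is Lipschitz. Let $\gamma$ be differentiable at $t$, and let $m$ be the essential infimum of $\xi\cdot f$ on $B_r(\gamma(t))$. Choosing $g=m$ near $\gamma(t)$, we find $\xi\cdot\dot\gamma(t)\geq m$. This proves (i).

\step2 Assume ${\cal K}(\gamma(t))=\{v\}$ and $\dot\gamma(t)=v$. Given $\delta>0$, we have $\phi_t+v\cdot\nabla\phi\geq g(t,\gamma(t))-\delta$ a.e.~near $(t,\gamma(t))$. By continuity, the integrated inequality holds on every nearby segment with direction $(1,v)$. Hence the Lipschitz function $\phi(\cdot,\gamma(\cdot))$, if differentiable at $t$, has derivative $\geq g(t,\gamma(t))$. This proves (ii).

\step3 In (iii), by step {\bf 2} only the countably many jump points $x$ need attention. At a.e.~time when $\gamma(t)=x$, we have $\dot\gamma=0\in{\cal K}(x)$ and $\frac d{dt}\phi(t,\gamma(t))=\phi_t(t,x)$. If $f(x-)<0<f(x+)$, the function $\phi=|\cdot-x|$ belongs to a test pair with $g(t,x)>0$. An admissible curve therefore spends no time at $x$.

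Otherwise, one of the limits $f(x\pm)$ vanishes, or $f(x+)<0<f(x-)$. Averaging (\ref{tp}) over thin strips on the two sides of $x$, we get
$$\phi_t(t,x)+f(x\pm)\,\phi_x(t,x\pm)~\geq~g(t,x)\qquad\hbox{for a.e. }t.$$
By semiconvexity, $\phi_x(t,x-)\leq\phi_x(t,x+)$. The convex combination for which the speeds $f(x\pm)$ cancel thus gives $\phi_t(t,x)\geq g(t,x)$. \endproof

We now prove Theorem~\ref{t:1}.

\step1 In (i), tightness holds because the drift is bounded and the martingale part tends to zero uniformly. Fix a test pair and $s<t$, and let $\Xi(\gamma)$ be the left side of (\ref{adm}) minus the right side.

The mollifications $\phi^\eta$ satisfy $D^2\phi^\eta\geq-CI$. Their first derivatives are bounded and converge a.e. By It\^o's formula,
$$\phi^\eta(t,X^n_t)-\phi^\eta(s,X^n_s)~\geq~\int_s^t(\phi^\eta_t+f\cdot\nabla\phi^\eta)(r,X^n_r)\,dr-C\ve_n^2+m^\eta,$$
where $\E|m^\eta|\leq C\ve_n$. Since $(r,X^n_r)$ spends no time in null sets, letting $\eta\to0$ we obtain $\E[\Xi(X^n)^-]\leq C\ve_n$. The functional $\Xi$ is continuous, hence nonnegative on the support of any limit law. As the test pair and $s,t$ were arbitrary, this support consists of admissible curves.

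\step2 Toward (ii), fix $\ve\in\,]0,1]$. Let ${\cal U}_\ve$ be the set of smooth matrices $a(t,x)$ such that $\lambda I\leq a\leq\ve^2I$ for some $\lambda>0$, and $a=\ve^2I$ for $t$ near $0$. Let $X^a$ have drift $f$, covariance $a$ and initial law $\mu_0$. We claim that, for every $g\in C^\infty_c(\R^{1+d})$,
\bel{claim}\inf_{a\in{\cal U}_\ve}J(a,g)~\leq~\int_0^T\!\!\int g\,d\mu_t\,dt,\qquad\hbox{where}\quad J(a,g)\doteq\E\int_0^Tg(t,X^a_t)\,dt.\eeq

Take $\lambda_k\downarrow0$. Choose mollifications $f_k\to f$ a.e., so that the total variation error in Lemma~\ref{l:21}, for the bounds $\lambda_k,\ve^2$, is at most $1/k$. Let $u_k$ solve (\ref{bell}) on $[0,T]$ with drift $f_k$, bounds $\lambda_k,\ve^2$, and $\psi=0$. By Lemma~\ref{l:22} with $\kappa=1$,
\bel{inf}\inf_{a\in{\cal U}_\ve}J(a,g)~\leq~\liminf_{k\to\infty}\int u_k(0,x)\,d\mu_0(x).\eeq
By the same lemma, $u_k$ is the value function of the control problem. Since $f_k$ does not depend on time, controls can be shifted in time. This gives $|u_k|+|\partial_tu_k|\leq C_0$, with $C_0$ depending only on $g$ and $T$. For all matrices $\lambda_kI\leq a\leq\ve^2I$ we have
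\bel{sub}\partial_tu_k+f_k\cdot\nabla u_k+\tfrac12\,a:D^2u_k+g~\geq~0.\eeq
Hence, with $C_1$ independent of $k$,
\bel{sub2}a:D^2u_k~\geq~-C_1\big(1+|\nabla u_k|\big).\eeq

\step3 We estimate the modulus of continuity of $u_k$ with a barrier of the type used in \cite{IL}. Write $\lambda=\lambda_k$. For $0<r\leq r_0\leq1/4$, set
$$\Theta(r)=r-\tfrac23r^{3/2}+2\lambda r^{1/2},\qquad S(r)=r^{-1/2}+\lambda r^{-3/2}.$$
Since $S\geq2\sqrt\lambda/r$, one has
$$\Theta''=-S/2,\qquad\tfrac12\leq\Theta'\leq r^{1/2}S,\qquad\lambda\Theta'/r\leq2\sqrt\lambda\,S.$$
Let $C_2=\max\{2,\,4C_0/r_0\}$, and fix $t,y$. Suppose that
$$x~\mapsto~u_k(t,x)-u_k(t,y)-C_2\,\Theta(|x-y|)$$
has a positive maximum on the closed ball $\overline B_{r_0}(y)$. It is attained at a point with $0<r=|x-y|<r_0$. Put $e=(x-y)/r$ and $a=\ve^2e\otimes e+\lambda(I-e\otimes e)$. At this point (\ref{sub2}) yields
$$-2C_1C_2\,r_0^{1/2}S~\leq~a:D^2u_k~\leq~-C_2\big(\ve^2/2-2d\sqrt\lambda\big)S.$$
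This is impossible if $r_0$ is fixed small enough and $k$ is large. Therefore
$$|u_k(t,x)-u_k(t,y)|~\leq~C_2\big(|x-y|+2\lambda_k|x-y|^{1/2}\big)\qquad\hbox{for }|x-y|\leq r_0.$$
Along a subsequence, $u_k$ converges locally uniformly to a Lipschitz function $u$ with $u(T,\cdot)=0$.

\step4 Take $a=\ve^2I$ in (\ref{sub2}), multiply by $(u_k+C_0)\chi^2$ with $\chi(x)$ a cutoff function, and integrate by parts. This shows that $\nabla u_k$ is bounded in $L^2_{loc}$. Hence $f_k\cdot\nabla u_k\to f\cdot\nabla u$ in distributions. Passing to the limit in (\ref{sub}),
$$u_t+f\cdot\nabla u+\tfrac12\,a:D^2u+g~\geq~0$$
in distributions, for every constant matrix with $0<a\leq\ve^2I$. By continuity, this extends to $0\leq a\leq\ve^2I$.

The choices $a=\ve^2e\otimes e$, $|e|=1$, show that $u$ is semiconvex in $x$. The choice $a=0$ then shows that $(u,-g)$ is a test pair. Every admissible curve thus satisfies
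$$u(0,\gamma(0))~\leq~\int_0^Tg(t,\gamma(t))\,dt.$$
Integrating with respect to $\Pi$ and using (\ref{inf}), we obtain (\ref{claim}).

\step5 Fix test functions $g_1,\ldots,g_n\in C_c^\infty$. We show that the set of vectors $(J(a,g_i))_{i\leq n}$, $a\in{\cal U}_\ve$, has convex closure. The argument is the usual Markovian projection \cite{Gy}.

Let $a_1,a_2\in{\cal U}_\ve$ and $0<w<1$. Replace $f$ by $f^\eta$. For $t>0$, the two corresponding diffusions have smooth positive densities $\rho_1,\rho_2$. The matrix
$$a~=~\frac{w\rho_1a_1+(1-w)\rho_2a_2}{w\rho_1+(1-w)\rho_2}$$
belongs to ${\cal U}_\ve$, with a lower bound independent of $\eta$. Moreover, $w\rho_1+(1-w)\rho_2$ solves the Fokker--Planck equation with coefficients $f^\eta,a$.

For bounded coefficients, every probability solution of this equation gives the marginals of a weak solution of the SDE \cite[Theorem 2.6]{Fi}. Here that weak solution is unique. Returning to the drift $f$ by Lemma~\ref{l:21}, we see that $J(a,g_i)$ is arbitrarily close to $wJ(a_1,g_i)+(1-w)J(a_2,g_i)$ when $\eta$ is small.

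\step6 Let $(g_i)$ be uniformly dense in $C^\infty_c(\R^{1+d})$. Apply (\ref{claim}) to all linear combinations of $g_1,\ldots,g_n$. By step {\bf 5} and the separation theorem, there exists $a_n\in{\cal U}_{1/n}$ with
$$\Big|J(a_n,g_i)-\int_0^T\!\!\int g_i\,d\mu_t\,dt\Big|~\leq~\frac1n\qquad\hbox{for all }i\leq n.$$
Set $\sigma_n=a_n^{1/2}$. The laws of the corresponding diffusions are tight. Every limit has marginals $\mu_t$ for a.e.~$t$, and by continuity for all $t$. If $\Pi=\delta_\gamma$, the limit can only be $\delta_\gamma$. This proves (ii).

For (iii), it suffices by a diagonal argument to consider a measure supported on finitely many curves. We pick one of them at random at time zero, and use the noise given by (ii) for that curve. \endproof

\section{Selecting the regular Lagrangian flow}\label{s:4}

This section contains the proof of Theorem~\ref{t:2}.

\step1 Lowering the exponents if necessary, we can assume one of the following.

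CASE 1: $q=1$ and $d<p<\infty$. We set $s=\infty$.

CASE 2: $1<q\leq p\leq d$ and $d/p+1/q\leq2$. We set $s=dq/(q-1)$.

\noindent In both cases $s\geq q$, $d/s+1/q=1$, and $W^{1,p}(B_R)\subset L^s(B_R)$.

Define $Z_t=(X_t-Y_t(x))/\ve$ and $A_t=\nabla f(t,Y_t(x))$. For a.e.~$x$,
\bel{Z}dZ~=~\big[A_tZ+e(t,Y_t(x),Z)\big]\,dt+\sigma_t\,dW,\qquad Z_0=0,\eeq
where
$$e(t,y,z)~\doteq~\frac{f(t,y+\ve z)-f(t,y)}\ve-\nabla f(t,y)\,z.$$

\step2 We have $\nabla_ze=\nabla f(t,y+\ve z)-\nabla f(t,y)$ and
$$e~=~\int_0^1\big[\nabla f(t,y+\ve rz)-\nabla f(t,y)\big]z\,dr.$$
By Fubini's theorem and the Sobolev embedding,
$$\Big(\int_{\T^d}\|e(t,y,\cdot)\|^p_{L^s(B_R)}\,dy\Big)^{1/p}\leq~C_R\sup_{|\xi|\leq\ve R}\|\nabla f(t,\cdot+\xi)-\nabla f(t,\cdot)\|_{L^p}.$$
The right side tends to zero in $L^q(0,T)$, by dominated convergence. Using $q\leq p$ and (\ref{rlf}), we conclude that for each $R$
\bel{eta}\eta_\ve(x)\doteq\Big(\int_0^T\|e(t,Y_t(x),\cdot)\|^q_{L^s(B_R)}\,dt\Big)^{1/q}~\to~0\qquad\hbox{in }L^q(\T^d).\eeq

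\step3 Let $\delta\in\,]0,1[$. By (\ref{rlf}) there is $m$ such that $\int_0^T|A_t|\,dt\leq m$ outside a set of initial points of measure $\leq\delta/2$. For the remaining points,
$$\sup_t|\zeta_t|~\leq~e^m\sup_t\Big|\int_0^t\sigma\,dW\Big|.$$
Hence we can fix $R$, independent of $\sigma$, such that $\P\{\sup_t|\zeta_t|\geq R-1\}\leq\delta/2$.

Let $\tau$ be the minimum of $T$ and the exit time of $Z$ from $B_R$. Set $H=\E\int_0^\tau|e(t,Y_t(x),Z_t)|\,dt$. Since $d/s\leq1$, Theorem~\ref{t:K} applied to (\ref{Z}) gives
$$H~\leq~C\,(1+Rm+H)\,\eta_\ve(x),$$
with $C$ depending only on $d,s,\lambda,\Lambda,T$. The same inequality holds if we also stop when the integral defining $H$ reaches a given level, so the last term can be absorbed. Therefore $H\leq2C(1+Rm)\eta_\ve(x)$ whenever $C\eta_\ve(x)\leq1/2$.

By Gronwall's and Markov's inequalities,
$$\P\Big\{\sup_{t\leq\tau}|Z_t-\zeta_t|>\delta\Big\}~\leq~e^mH/\delta.$$
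By (\ref{eta}), for $\ve$ small this is $\leq\delta/2$, outside a further set of initial points of measure $\leq\delta/2$ that does not depend on $\sigma$. If $\sup_{t\le\tau}|Z_t-\zeta_t|\leq\delta$ and $\sup_t|\zeta_t|<R-1$, then $|Z_\tau|<R$, and hence $\tau=T$. This proves (\ref{exp}). \endproof

\section{Two concentration lemmas}\label{s:5}

Let $d\geq2$ and let $M$ be a large integer. We consider the controlled equation
\bel{ctrl}dZ~=~F(t,Z)\,dt+dW+\beta_t\,dW',\qquad\beta_t\in\R^d,\quad|\beta_t|\leq M^2,\eeq
where $W$ is a Brownian motion in $\R^d$ and $W'$ is an independent scalar one. Its covariance lies between $I$ and $(1+M^4)I$. When $\beta=0$ we say that the motion is {\em free}.

Fix $\varphi\in C^\infty_c(B_2)$ with $\varphi=1$ on $B_1$. For $\omega\in\R^d$ define
\bel{V}V_i(\omega,x)~=~\frac1{d-1}\sum_j\partial_j\big[\varphi(x)(\omega_ix_j-\omega_jx_i)\big].\eeq
This field is divergence free, supported in $B_2$, and equal to $\omega$ on $B_1$. Moreover $|V|\leq C_V|\omega|$.

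Fix also $\chi\in C^\infty_c(]0,1[)$, nonnegative and with unit integral. Given a unit vector $\omega$, a {\em pulse} is the field $\chi(t-t_0)V(\omega,x/R)$ on an interval $[t_0,t_0+1]$. The {\em gain} over a time interval is
$$G~=~\int\omega\cdot F(t,Z_t)\,dt.$$
If a free motion starts a pulse with $|Z|\leq1$, and the increments of $W$ stay below $R-2$, then $G=1$. In any case $G\geq-C_V$. We can thus fix $R=R(d)$ so that $\E G\geq1/2$.

A {\em block of level $0$} is a pulse. A {\em block of level $j+1$} consists of $M$ consecutive rounds. Each round is a pause of length $M^{2j}$, during which $F=0$, followed by a block of level $j$. By induction, a block of level $j$ contains $M^j$ pulses and lasts at most $M^{2j}$. Along any path it satisfies
\bel{dis}\int|F(t,Z_t)|\,dt~\leq~C_VM^j.\eeq

\begin{lemma}\label{l:51} There are positive constants $c_0<1$, $C$, $Q$, depending only on $d$, such that the following holds for all large $M$. Let $F$ be a block of any level $j\geq0$.
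\begin{itemize}
\item[(i)] A free motion, started at any time and at any point, satisfies $\E\int|F(t,Z_t)|\,dt\leq C\sqrt M$.
\item[(ii)] If $|Z|\leq M^j$ at the beginning of the block, there is a control such that
\bel{ind}\E G\geq\tfrac12(c_0M)^j,\qquad\E\int|\beta_t|^2dt\leq QM^{2j},\qquad\beta_t=0~\hbox{ when }|Z_t|>3M^j.\eeq
\end{itemize}
\end{lemma}

\pf {\bf 1.} An interval of length $t\geq1$ meets at most $\sqrt{2Mt}$ pulses. Indeed, let $M^{2i}\leq t<M^{2i+2}$. If $i\geq j$ the bound is clear. If $i<j$, recall that blocks of level $i$ are separated by pauses of length at least $M^{2i}$. So the interval meets at most $2t/M^{2i}$ of them. It also meets at most one block of level $i+1$. The number of pulses is therefore at most $M^i\min\{M,\,2t/M^{2i}\}\leq\sqrt{2Mt}$.

The first unit of time contributes $O(1)$ to the integral in (i). By (\ref{nash}), the times between $2^m$ and $2^{m+1}$ after the start contribute at most $C\sqrt{M2^m}\,2^{-md/2}$. Since $d\geq2$, summing over $m$ proves (i).

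\step2 We prove (ii) by induction, with $\beta=0$ for $j=0$. Assume it holds at level $j$, and set $\ell=M^j$. In a block of level $j+1$, each round is played as follows.

The motion is free until the last $\ell^2/M$ units of time of the pause. Let $y$ be the position at that moment, and measure $W,W'$ from that moment. If $0<|y|<2M\ell$, we take $\beta=M^2y/|y|$ until the first of these events:
\begin{itemize}
\item $|y|+M^2W'$ reaches $0$ or $2M\ell$;
\item $|W|$ reaches $\ell$;
\item the pause ends.
\end{itemize}
Otherwise $\beta=0$. While this control is active,
$$Z~=~\big(|y|+M^2W'\big)\,\frac y{|y|}+W,$$
so that $|Z|\leq3M\ell$.

The round {\em succeeds} if $|Z|\leq\ell$ at the end of the pause. We then apply the control of level $j$ in the block that follows. After the first failure, the motion is free for all the remaining time.

\step3 If $0<|y|<2M\ell$, the process $|y|+M^2W'$ reaches $2M\ell$ before $0$ with probability $|y|/(2M\ell)$. Its mean exit time from $]0,2M\ell[$ is $|y|(2M\ell-|y|)/M^4\leq\ell^2/M^2$. Hence the exit takes longer than $\ell^2/M$ with probability $\leq1/M$. By Doob's inequality, $|W|$ reaches $\ell$ within this time with probability $\leq d/M$. Given $y$, we thus have
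\bel{bet}\P\{\hbox{failure}\}~\leq~\frac{|y|}{2M\ell}+\frac{d+1}M,\qquad\E\int_{\rm pause}|\beta_t|^2dt~\leq~2M\ell\,|y|.\eeq
These bounds are trivial if $|y|\geq2M\ell$.

In the first round $\E|y|\leq(M+\sqrt d)\ell$. For $M$ large, this round fails with probability $\leq3/4$. In a later round, condition on the past up to the end of the previous successful pause. By (\ref{dis}) and the inductive hypothesis,
$$\E|y|~\leq~(C_1+\sqrt Q)\,\ell,\qquad C_1\doteq1+C_V+2\sqrt d.$$
Adding the contributions of the $M$ pauses and of the $M$ blocks, we find
$$\E\int|\beta_t|^2dt~\leq~\big(Q/M+4C_1+2\sqrt Q\big)M^2\ell^2.$$
We fix $Q=Q(d)$ so that $4C_1+2\sqrt Q\leq Q/2$. The last two properties in (\ref{ind}) then hold at level $j+1$.

\step4 By (\ref{bet}), each round after the first fails with conditional probability $\leq C_2/M$, where $C_2=C_2(d)$. For $M\geq2C_2$, all rounds succeed with probability at least
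$$\tfrac14(1-C_2/M)^M~\geq~\tfrac14e^{-2C_2}~\doteq~2c_0.$$
The expected number of successful rounds is thus $\geq2c_0M$. By (i), the expected gain after the first failure is $\geq-C\sqrt M$. Therefore
$$\E G~\geq~2c_0M\cdot\tfrac12(c_0M)^j-C\sqrt M~\geq~\tfrac12(c_0M)^{j+1},$$
provided that $c_0M\geq\max\{1,2C\sqrt M\}$. \endproof

We now arrange blocks on a lattice, so as to push the particle toward a sparse set. Let $\theta\in\,]0,1[$, and fix an odd integer
\bel{N}N~\geq~\max\{4/c_0,~4/\theta^2\}.\eeq
Notice that $N$ does not depend on $M$. Let $M>2/c_0$ be as in Lemma~\ref{l:51}. For $n\geq2$ define
\bel{par}h=nM^n,\qquad L=N^{2n}h,\qquad\rho=\theta^nL,\qquad\B=L\Z^d+\overline B_\rho.\eeq
The points $y\in h\Z^d$ will be called {\em sites}. Since $L/h$ is odd, the cubes of side $h$ centered at the sites subdivide the cubes of side $L$ centered at the points of $L\Z^d$. Let $\omega_y$ be the unit vector pointing from $y\notin L\Z^d$ to the center of its large cube. Choose arbitrary integers $0\leq s_y<M^{2n}$.

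An {\em episode} is a time interval of length $2h^2$. During an episode, each site $y$ with $\dist(y,\B)\geq h$ runs one block of level $n$. This block is centered at $y$, has direction $\omega_y$, and starts $h^2+s_y$ units of time after the beginning of the episode. We denote by $F_n$ the field consisting of $N^{3n}$ such episodes. It is defined on $[0,T_n]$, where
\bel{Tn}T_n~=~2N^{3n}h^2.\eeq
For $n$ large, different sites have disjoint supports, and $F_n=0$ on $\B$.

\begin{lemma}\label{l:52} For all large $n$ and every initial point, there is a control such that the solution of (\ref{ctrl}) with $F=F_n$ satisfies
$$\P\big\{\dist(Z_{T_n},\B)>\rho/2\big\}~\leq~C\,4^{-n}.$$
The constant does not depend on $n$ or on the initial point.
\end{lemma}

\pf In this proof, constants may depend on $M,N,\theta$.

\step1 Consider one episode, starting at time $0$ from a point $x$. Put $D=\dist(x,\B)$, and let $y$ be a site nearest to $x$. We say that $x$ is {\em far} if $D\geq(1+\sqrt d)h$. In that case $y$ runs a block.

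Up to time $h^2$ there is no drift, and we let the motion be free. Let $z=Z_{h^2}$, and let $y'$ be a site nearest to $z$. For $t\geq h^2$, consider the auxiliary process $\widetilde Z$ that starts at $z$ and feels only the field of $y'$. If $x$ is far, $y'=y$, and $|\widetilde Z-y|\leq M^n$ when the block of $y$ begins, we apply to $\widetilde Z$ the control of Lemma~\ref{l:51}(ii). Call this event $A$. In all other cases, and at all other times, $\beta=0$. We use the same process $\beta$ for $Z$.

All blocks take place in the interval $[h^2,\,h^2+2M^{2n}]$. Let $\Omega_0$ be the event that the oscillation of $W$ on this interval is $<h/4$. By (\ref{par}), $\P(\Omega_0^c)\leq Ce^{-cn^2}$.

Outside $\overline B_{3M^n}(y')$, the process $\widetilde Z$ moves only by increments of $W$. On $\Omega_0$, during this interval, it thus stays within distance $h/4$ of the point $z$ or of that ball. Every other site is at distance $\geq h/2$ from $z$ and $\geq h$ from $y'$. Hence, for $n$ large, $Z=\widetilde Z$ on $\Omega_0$.

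On $\Omega_0^c$, the drift moves either process by at most $CM^{2n}$. The contribution of this event to the first two moments of the drift integrals is $O(M^{4n}e^{-cn^2})=o(1)$. By (\ref{dis}) and (\ref{ind}), the increment $\Delta=Z_{2h^2}-x$ therefore satisfies
\bel{var}\E|\Delta|^2~\leq~Ch^2.\eeq

\step2 Let $x$ be far. Let $\omega$ be the unit vector from $x$ to the center of the large cube containing $y$. This cube also contains $x$. Hence $x+D\omega\in\B$ and, by (\ref{N}),
$$|\omega-\omega_y|~\leq~\sqrt d\,h/\rho~=~\sqrt d\,(\theta N^2)^{-n}~\leq~\sqrt d\,(c_0/4)^n.$$
The Gaussian variable $z$ falls in $B_{M^n/2}(y)$ with probability $\geq cn^{-d}$. From there, with probability $\geq c$, the process $\widetilde Z$ moves by less than $M^n/2$ before the block of $y$ begins. Thus $\P(A)\geq cn^{-d}$.

We use Lemma~\ref{l:51}(ii) and (\ref{dis}) on $A$, and Lemma~\ref{l:51}(i) on its complement. For $n$ large this gives
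\bel{gain}\E[\omega\cdot\Delta]~\geq~cn^{-d}\Big[\tfrac12(c_0M)^n-C(c_0/4)^nM^n\Big]-C~\geq~(c_0/2)^nh.\eeq

\step3 Set $\Psi=\dist(\cdot,\B)^2$. If $x$ is far, by (\ref{var}) and (\ref{gain})
$$\E\,\Psi(x+\Delta)~\leq~\E|\Delta-D\omega|^2~\leq~D^2-2D\,(c_0/2)^nh+Ch^2.$$
If $x$ is not far, then $\E\,\Psi(x+\Delta)\leq Ch^2$. Since $D\leq\sqrt d\,L$, in both cases
$$\E\,\Psi(x+\Delta)~\leq~(1-\nu)\Psi(x)+Ch^2,\qquad\nu\doteq\frac1{\sqrt d}\Big(\frac{c_0}{2N^2}\Big)^n.$$
By (\ref{N}), $N^{3n}\nu\geq2^n/\sqrt d$. Iterating over the $N^{3n}$ episodes, we obtain
$$\E\,\Psi(Z_{T_n})~\leq~dL^2\exp\big(-2^n/\sqrt d\big)+Ch^2/\nu~\leq~CN^{-n}L^2.$$
Since $N^{-n}L^2/\rho^2=(N\theta^2)^{-n}\leq4^{-n}$, Markov's inequality completes the proof. \endproof

\section{A vanishing noise limit supported on a null set}\label{s:6}

We are now ready to prove Theorem~\ref{t:3}. Set $r=\min\{p,q\}$. By assumption $d/p+1/r>2$, hence $p<d$.

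\step1 The parameters are chosen in the following order. First, we take $\theta>0$ with
\bel{th}\theta^{d/p-1}\leq1/4,\qquad(16\sqrt d+6)\,\theta\leq1.\eeq
Then we fix $N$ as in (\ref{N}). Next, we take an odd integer $M$, large enough for Section~\ref{s:5}, such that
\bel{M}N^3M^{2-d/p-1/r}~\leq~1/8.\eeq
Finally, we set $C_*=4N^3M^2$ and choose an odd multiple $K$ of $M^2$ with
\bel{K}K\geq C_*^2,\qquad K^{1-\alpha}\geq C_*.\eeq
From now on, constants may depend on all these parameters, but not on the index $k$. Define
$$\Gamma_k=K^{-k}\Z^d,\qquad\rho_k=(\theta/K)^k,\qquad\B_k=\Gamma_k+\overline B_{\rho_k},\qquad\D_k=\Gamma_k+\overline B_{2\rho_k}.$$
Fix $k_0$ large. For $k\geq k_0$, split $[2^{-k-1},2^{-k}]$ into its first half $I_k$ and its second half $J_k$. Call $t_k$ their common endpoint. We set $f=0$ for $t=0$ and for $t\geq2^{-k_0}$.

\step2 On $I_k$ we use the field of Lemma~\ref{l:52} with $n=k$. If $q\leq p$, we take all $s_y=0$. If $q>p$, for $y=h(i_1,\ldots,i_d)$ we let $s_y$ be the remainder of $i_1$ modulo $M^{2k}$. We rescale by setting
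$$f(t,x)=\frac{\xi_k}{\tau_k}\,F_k\Big(\frac{t-2^{-k-1}}{\tau_k},\,\frac x{\xi_k}\Big),\qquad\xi_k=\frac{K^{-k}}L,\qquad\tau_k=\frac{2^{-k-2}}{T_k}.$$
The set $\B$ becomes $\B_k$, and $f=0$ on $I_k\times\B_k$. A unit interval contains $K^kN^{2k}$ rescaled sites. This number is a multiple of $N^{2k}$ and of $M^{2k}$, so $f$ is $\Z^d$-periodic. A unit noise in (\ref{ctrl}) becomes a noise of amplitude $\ve_k$, where
\bel{ek}\ve_k^2~=~\xi_k^2/\tau_k~=~8\,(2/N)^kK^{-2k}.\eeq

If at time $t$ a fraction $\phi(t)$ of the sites is running a pulse, then
$$\|\nabla f(t)\|_{L^p(\T^d)}~\leq~C\,\tau_k^{-1}h^{-d/p}\phi(t)^{1/p},\qquad\tau_k^{-1}=2^{k+3}k^2N^{3k}M^{2k}.$$

CASE 1: $q\leq p$. Then $\phi\neq0$ only on a fraction $\leq M^{-k}$ of the interval $I_k$.

CASE 2: $q>p$. At each time, at most $M^k$ of the $M^{2k}$ shifts are running a pulse. Hence $\phi\leq M^{-k}$.

\noindent In both cases, by (\ref{M}),
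\bel{n1}\|\nabla f\|_{L^q(I_k;L^p)}~\leq~Ck^2\big(2N^3M^{2-d/p-1/r}\big)^k~\leq~C\,2^{-k}.\eeq

\step3 On $J_k$ we gather the balls of $\D_k$ into those of $\B_{k-1}$. For $y\in\Gamma_k$, let $y^*$ be the nearest point of $\Gamma_{k-1}$. It is unique because $K$ is odd. Define
$$y(t)~=~y^*+m_k(t)\,(y-y^*),\qquad t\in J_k.$$
Here $m_k$ decreases smoothly from $1$ to $16\theta^k$, is constant near the endpoints of $J_k$, and satisfies $|m_k'|\leq C2^k$, $|m_k''|\leq C4^k$.

Distinct moving points stay at distance $\geq16\rho_k$. This is clear if they have the same $y^*$. Otherwise, in a coordinate where their points $y^*$ differ, their difference remains $\geq K^{-k}$ in absolute value. Recalling (\ref{V}), we set
$$f(t,x)~=~\sum_{y\in\Gamma_k}V\Big(\dot y(t),\,\frac{x-y(t)}{4\rho_k}\Big).$$
The terms have disjoint supports, and $f=\dot y(t)$ on $B_{4\rho_k}(y(t))$. We have $|\nabla f|\leq C(2/\theta)^k$, and the support fills a fraction $\leq C\theta^{kd}$ of the torus. By (\ref{th}),
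\bel{n2}\|\nabla f\|_{L^\infty(J_k;L^p)}~\leq~C\big(2\theta^{d/p-1}\big)^k~\leq~C\,2^{-k}.\eeq

\step4 The field $f$ is divergence free. It vanishes near the endpoints of all the intervals $I_k,J_k$, so it is smooth for $t>0$. On $I_k\cup J_k$, the formulas in steps {\bf 2} and {\bf 3} give
$$|f|\leq C(C_*/K)^k,\qquad|\nabla f|\leq C\,C_*^k,\qquad|f_t|\leq C(C_*^2/K)^k.$$
By (\ref{K}) and interpolation, $f$ is Lipschitz in $t$ and $\alpha$-H\"older in $x$. By (\ref{n1}) and (\ref{n2}), $f\in L^q(0,1;W^{1,p}(\T^d))$.

\step5 We now define the noise. Choose a smooth periodic function $0\leq\psi_k\leq1$, which vanishes where $\dist(\cdot,\B_k)\leq\rho_k/2$ and equals $1$ outside $\D_k$. Let $u$ solve (\ref{bell}) on $I_k$, with $g=0$, terminal data $\psi_k$, and ellipticity bounds $\ve_k^2$ and $(1+M^4)\ve_k^2$. By Lemmas~\ref{l:52} and~\ref{l:22}(i),
$$\sup_x\,u(2^{-k-1},x)~\leq~C\,4^{-k}.$$
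By (\ref{ek}), the ratio $\kappa\doteq\ve_k^2/\ve_{k+1}^2=NK^2/2$ does not depend on $k$. Apply Lemma~\ref{l:22}(ii) with this $\kappa$, with $\delta=4^{-k}$ and $c=\ve_k^2$, and call $a_k$ the resulting matrix. We set
$$\sigma=\ve_k^{-1}a_k^{1/2}\quad\hbox{on }I_k,\qquad\qquad\sigma=I\quad\hbox{at all other times.}$$
Then $\sigma$ is smooth for $t>0$, and $I\leq\sigma\sigma^*\leq\kappa(1+M^4)I$. Whenever $\ve\in[\ve_{k+1},\ve_k]$, every solution of (\ref{ce}) satisfies
\bel{in}\P\{X^\ve_{t_k}\notin\D_k\}~\leq~C\,4^{-k},\eeq
regardless of its position at the beginning of $I_k$.

\step6 For these $\ve$, let $O_\ve$ be the oscillation on $[0,1]$ of the martingale $\ve\int\sigma\,dW$. By Doob's inequality, (\ref{ek}) and (\ref{N}),
\bel{osc}\P\{O_\ve>\rho_k/2\}~\leq~C\ve_k^2/\rho_k^2~\leq~C\,2^{-k}.\eeq
Assume $O_\ve\leq\rho_k/2$. We claim that, for $k_0<j\leq k$,
\bel{imp}X^\ve_{t_j}\in\D_j\qquad\Longrightarrow\qquad X^\ve_{t_{j-1}}\in\D_{j-1}.\eeq
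Indeed, let $|X^\ve_{t_j}-y|\leq2\rho_j$ with $y\in\Gamma_j$. As long as the particle is in $B_{4\rho_j}(y(t))$, the difference $X^\ve_t-y(t)$ changes only by increments of the martingale. It therefore stays below $3\rho_j$ throughout $J_j$. At the end of $J_j$, by (\ref{th}),
$$|X^\ve-y^*|~\leq~8\sqrt d\,\theta\rho_{j-1}+3\rho_j~\leq~\rho_{j-1}/2.$$
During $I_{j-1}$ the drift vanishes on $\B_{j-1}$, so the particle cannot leave this set. This proves (\ref{imp}).

\step7 On $[t_j,1]$ the field $f$ is smooth. Let $\N_j$ be the image of $\D_j$ under its flow from time $t_j$ to time $1$. The argument for (\ref{imp}) also applies without noise, and shows that $\N_j\subseteq\N_{j-1}$. Each $\N_j$ is closed and periodic. Since the flow preserves volume, $\N_j$ has measure $\leq C\theta^{jd}$ in the torus. Hence $\N\doteq\bigcap_j\N_j$ is a nonempty, closed, periodic null set.

Fix $j$. By (\ref{in})--(\ref{imp}), $\P\{X^\ve_{t_j}\in\D_j\}\to1$ as $\ve\to0$. On this event, Gronwall's inequality gives $\dist(X^\ve_1,\N_j)\leq C_jO_\ve$. Thus $\dist(X^\ve_1,\N_j)\to0$ in probability. By compactness of the torus, $\N_j\to\N$ in the Hausdorff distance. We conclude that $\dist(X^\ve_1,\N)\to0$ in probability, uniformly with respect to the initial point. \endproof

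\end{document}
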